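\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\TQ}{\mathbf{2QE}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Knapsack problems in small nilpotent groups and systems of three quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The \emph{knapsack problem} for a finitely generated (f.g.) group $G$ goes back to Myasnikov, Nikolaev, and Ushakov \cite{MNU15}. One is given elements $g_1,\ldots,g_k,g\in G$ and has to decide whether $g_1^{x_1}\cdots g_k^{x_k}=g$ holds for some natural numbers $x_1,\ldots,x_k$. In a nilpotent group, such an equation translates into a system of Diophantine equations. Lohrey \cite{Loh15} found a nilpotent group of large class with an undecidable knapsack problem. K\"onig, Lohrey, and Zetzsche \cite{KLZ16} then showed that knapsack is decidable for the discrete Heisenberg group $H_3(\Z)$, but undecidable for $H_3(\Z)^d$ once $d$ is sufficiently large. They also constructed four abelian subgroups of such a power whose product has an undecidable membership problem, and they left the case of three subgroups open. The closest later results are the following, where $h$ denotes the Hirsch length:
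\begin{itemize}
\item Mishchenko and Treier \cite{MT17} gave the explicit value $d=322$. They proved undecidability of knapsack for every torsion-free group of class two with $h([G,G])>322$, for free nilpotent groups of class two and rank at least $26$, and for the unitriangular groups $\UT_n(\Z)$ with $n\geq 53$.
\item Shafrir \cite{Sha24a} showed that knapsack is decidable for nilpotent groups with $h([G,G])\leq 1$. Using a reduction of Bodart \cite{Bod25}, he also showed that submonoid membership is decidable if $h([G,G])\leq 2$.
\item Roman'kov proved that submonoid membership is undecidable for large powers of $H_3(\Z)$ \cite{Rom23}, and studied products of two and of four subgroups in groups of class two \cite{Rom25}.
\end{itemize}
In this paper we prove the following results:
\begin{itemize}
\item Knapsack is undecidable for $H_3(\Z)^3$, even for a fixed list $g_1,\ldots,g_k$ (Theorem~\ref{thm-main}). The same holds for $\UT_6(\Z)$ and for all non-abelian free nilpotent groups of rank at least five. Thus the numbers $322$, $53$, and $26$ become $3$, $6$, and $5$.
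\item It is undecidable whether a system of three quadratic equations has an integer solution (Theorem~\ref{thm-three}). This is the arithmetic result behind the previous point.
\item There is a constant $e$ such that knapsack is undecidable for $G\times\Z^e$ whenever $G$ is f.g.\ nilpotent and either $h([G,G])\geq 3$ or $G$ is not virtually of class at most two (Theorem~\ref{thm-stable}).
\item Among f.g.\ nilpotent groups, the least value of $h([G,G])$ at which undecidability occurs is exactly two for knapsack and exactly three for submonoid membership (Corollary~\ref{cor-thresholds}). So both decidability theorems of Shafrir are optimal. We also obtain a group with decidable submonoid membership and undecidable knapsack, which answers the first part of \cite[Question~B]{Bod25}.
\item Membership in a fixed product of three abelian subgroups of a power of $H_3(\Z)$ is undecidable (Theorem~\ref{thm-subgroups}). This answers the question in \cite[Remark~6.7]{KLZ16}. The number three is optimal by \cite{LW79}.
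\end{itemize}
Among the powers of $H_3(\Z)$, only $H_3(\Z)^2$ remains, and we do not settle this case. In Section~\ref{sec-two} we relate it to systems of two quadratic equations. We show that an algorithm for it would recognize the congruent numbers, for which no unconditional algorithm is known.

The reductions in \cite{KLZ16,MT17} spend one central coordinate on each quadratic equation of a universal system. We use the equality case of the Cauchy--Schwarz inequality instead. It lets three equations force $y_i=tx_i$ for arbitrarily many pairs $(x_i,y_i)$ and a common unknown $t$. An entire Diophantine system can then be stored in the digits of one number in base $t^2$. Coding by digits is a classical device in work on universal equations, see \cite{Jon82,Mat93}.

\section{Nilpotent groups}

We write $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. The lower central series of $G$ is given by $\gamma_1(G)=G$ and $\gamma_{i+1}(G)=[\gamma_i(G),G]$. The \emph{Hirsch length} $h(G)$ of a f.g.\ nilpotent group is the sum of the torsion-free ranks of the factors $\gamma_i(G)/\gamma_{i+1}(G)$. We use the following standard facts about a f.g.\ nilpotent group $G$, see \cite{KM79,Seg83}:
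\begin{itemize}
\item Every subgroup of $G$ is polycyclic, and hence is a product $\langle h_1\rangle\cdots\langle h_s\rangle$ of cyclic subgroups.
\item $G$ has a torsion-free subgroup of finite index. If $H$ has finite index in $G$, then $\gamma_i(H)$ has finite index in $\gamma_i(G)$ for all $i$. In particular, $G$ is virtually of class at most two if and only if $\gamma_3(G)$ is finite.
\item The commutator induces a bilinear map
$$\gamma_i(G)/\gamma_{i+1}(G)\times G/\gamma_2(G)\to\gamma_{i+1}(G)/\gamma_{i+2}(G)$$
whose image generates the target. Hence, if $\gamma_i(G)/\gamma_{i+1}(G)$ is finite, then so is $\gamma_i(G)$.
\end{itemize}
The group $\UT_n(\Z)$ consists of the upper triangular integer matrices of dimension $n$ with all diagonal entries equal to $1$. We identify $H_3(\Z)=\UT_3(\Z)$ with the set $\Z^3$ under the multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
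The \emph{Engel group} $\En$ is the semidirect product $\Z^3\rtimes\Z$ in which a generator of $\Z$ acts by a single unipotent Jordan block. It is torsion-free of class three, and $[\En,\En]\cong\Z^2$. Finally, $H_5(\Z)$ is the central product of two copies of $H_3(\Z)$. It has class two and an infinite cyclic commutator subgroup.

\section{Knapsack problems and products of cyclic subgroups}

Elements of a f.g.\ group $G$ are given as words in the generators and their inverses. Let $g^*=\{g^n\mid n\in\N\}$, where $0\in\N$. We consider two problems:
\begin{itemize}
\item Knapsack (briefly $\KP(G)$): Given $g_1,\ldots,g_k,g\in G$, does $g\in g_1^*\cdots g_k^*$ hold?
\item Submonoid membership: Given $g_1,\ldots,g_k,g\in G$, does $g$ lie in the submonoid generated by $g_1,\ldots,g_k$?
\end{itemize}
We say that $G$ \emph{has an undecidable cyclic product} if there are fixed elements $g_1,\ldots,g_k\in G$ such that membership in $\langle g_1\rangle\cdots\langle g_k\rangle$ is undecidable. Since $\langle g_i\rangle=g_i^*(g_i^{-1})^*$, this implies that $\KP(G)$ is undecidable, even for a fixed list.

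The following known results are not needed for the undecidability of knapsack. They enter only in Corollary~\ref{cor-thresholds} and in Section~\ref{sec-two}.

\begin{theorem}[Theorem~7.3 in \cite{KLZ16}]\label{thm-finite-index}
If $H$ has finite index in the f.g.\ group $G$, then $\KP(G)$ and $\KP(H)$ are either both decidable or both undecidable.
\end{theorem}

\begin{theorem}[\cite{Sha24a}]\label{thm-shafrir-dec}
Let $G$ be f.g.\ nilpotent. If $h([G,G])\leq 1$, then $\KP(G)$ is decidable. If $h([G,G])\leq 2$, then submonoid membership for $G$ is decidable.
\end{theorem}

\begin{theorem}[Theorem~13 in \cite{Sha24b}]\label{thm-shafrir-sec}
For a f.g.\ group $G$, membership in a fixed product of f.g.\ submonoids of $G$ reduces to membership in a fixed f.g.\ submonoid of $G\times H_5(\Z)$.
\end{theorem}

The next lemma is essentially contained in \cite{MT17}.

\begin{lemma}\label{lem-subquotient}
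Let $G$ be f.g.\ nilpotent. If a subgroup or a quotient of $G$ has an undecidable cyclic product, then so has $G$.
\end{lemma}

\begin{proof}
For subgroups this is clear. Let $H$ be a normal subgroup and write $H=\langle h_1\rangle\cdots\langle h_s\rangle$. Then $gH\in\langle g_1H\rangle\cdots\langle g_kH\rangle$ if and only if $g\in\langle g_1\rangle\cdots\langle g_k\rangle\langle h_1\rangle\cdots\langle h_s\rangle$.
\end{proof}

As in \cite{KLZ16}, an \emph{exponential expression} of length $l$ over $G$ in the variables $x_1,\ldots,x_n$ is a formal product $E=g_1^{x_{j_1}}\cdots g_l^{x_{j_l}}$ with $g_i\in G$. Variables may be repeated. We write $E(\nu)\in G$ for its value at $\nu\in\Z^n$. The construction from \cite[Section~6.2]{KLZ16} removes the repetitions, and we add linear side conditions to it.

\begin{lemma}\label{lem-expressions}
From $E$ as above and a matrix $A\in\Z^{s\times n}$ one can compute $h_1,\ldots,h_l,k_1,\ldots,k_n\in G\times\Z^l\times\Z^s$ such that for all $\nu\in\Z^n$ and $w\in\Z^s$,
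$$(1,0,w)\in\langle h_1\rangle\cdots\langle h_l\rangle\,k_1^{\nu_1}\cdots k_n^{\nu_n}\iff E(\nu)=1\text{ and }A\nu=w.$$
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_l$ be the unit vectors of $\Z^l$ and let $A_j$ be the $j$-th column of $A$. Take $h_i=(g_i,e_i,0)$ and $k_j=(1,-\sum_{i:\,j_i=j}e_i,A_j)$. The middle component of the product vanishes exactly when each $h_i$ has the exponent $\nu_{j_i}$. In that case the product is $(E(\nu),0,A\nu)$.
\end{proof}

\section{Systems of three quadratic equations}\label{sec-three}

In this section we reduce Hilbert's tenth problem to three quadratic equations of a special shape. The shape will matter in Section~\ref{sec-main}.

\subsection{A single equation in powers of one unknown}

We start from a well-known normal form.

\begin{proposition}\label{prop-normal}
There are $n\geq5$, $m\geq1$, and polynomials
$$P_j(z)=\sum_{k=0}^n(\alpha_{k,j}z_k^2+2\beta_{k,j}z_k)\qquad(1\leq j\leq m)$$
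with $\alpha_{k,j},\beta_{k,j}\in\Z$, in which $z_{n-3},\ldots,z_n$ do not occur, such that the following set is undecidable:
$$\U=\{\xi\in\Z\mid\exists z\in\Z^{n+1}:z_0=1,\ z_1=\xi,\ P_1(z)=\cdots=P_m(z)=0\}.$$
\end{proposition}

\begin{proof}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat93}, some integer polynomial $P$ has an undecidable set of values at integer points. Give each subterm of $P$ its own variable, with $z_1$ standing for $P$ itself and $z_0$ for the constant $1$. This yields equations of the forms $x=cz_0$, $x+y=z$, and $xy=z$. Replace each equation $xy=z$ by $w=x+y$ and $w^2-x^2-y^2=2z$, where $w$ is new. Finally, multiply all equations by two and add four unused variables.
\end{proof}

We fix these polynomials for the rest of the paper. Let $N=2m$. For $j=0$ and for $m<j\leq N$ we put $P_j=0$ and $\alpha_{k,j}=\beta_{k,j}=0$. A sum over $k,j$ always ranges over $0\leq k\leq n$ and $0\leq j\leq N$. Define
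$$s_{k,j}=\begin{cases}\beta_{k,j/2}&\text{if $j$ is even,}\\0&\text{if $j$ is odd,}\end{cases}\qquad\qquad\sigma=\sum_{k,j}s_{k,j}^2.$$
Choose an integer $C$ with $C\geq5+\sigma+|\alpha_{k,j}|+2|\beta_{k,j}|$ for all $k,j$, and let
$$w_{0,0}=C-\sigma,\qquad w_{k,j}=C-1+\alpha_{k,j}\quad\text{for }(k,j)\neq(0,0).$$
Note that $w_{k,j}\geq4$ for all $k,j$.

\begin{lemma}\label{lem-digits}
An integer $\xi$ belongs to $\U$ if and only if there are $t\in\Z$ and $z\in\Z^{n+1}$ with $z_0=1$, $z_1=\xi$, and
\begin{equation}\label{eq-digits}
\sum_{k,j}\Big(w_{k,j}(t^jz_k)^2+(t^jz_k+s_{k,j})^2\Big)=t^{2N+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0=1$ and $S=C\sum_{k=0}^nz_k^2$. The left-hand side of \eqref{eq-digits} equals
$$\sum_{k,j}(C+\alpha_{k,j})t^{2j}z_k^2+(1-\sigma)z_0^2+\sum_{k,j}2\beta_{k,j}t^{2j}z_k+\sigma\ =\ 1+\sum_{j=0}^Nt^{2j}\big(S+P_j(z)\big).$$
We also have $t^{2N+2}=1+\sum_{j=0}^Nt^{2j}(t^2-1)$. Hence \eqref{eq-digits} is equivalent to
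\begin{equation}\label{eq-delta}
\sum_{j=0}^Nt^{2j}\delta_j=0,\qquad\text{where }\delta_j=S+P_j(z)-(t^2-1).
\end{equation}

First assume that \eqref{eq-digits} holds. The choice of $C$ and the inequality $|z_k|\leq z_k^2$ give $0\leq S+P_j(z)\leq2S$ for all $j$. Since $P_N=0$, we get $t^{2N+2}\geq1+t^{2N}S$. Therefore $t\neq0$ and $S\leq t^2-1$, and so $|\delta_j|\leq t^2-1$ for all $j$. By \eqref{eq-delta}, the first non-zero $\delta_j$ would be divisible by $t^2$. Hence all $\delta_j$ vanish, and $P_j(z)=\delta_j-\delta_0=0$ for all $j$.

Conversely, let $z$ witness $\xi\in\U$. Choose $r\in\N$ with $2r+Cr^2\geq\sum_{k=0}^{n-4}z_k^2$. By Lagrange's four-square theorem, we can change the unused values $z_{n-3},\ldots,z_n$ so that $\sum_{k=0}^nz_k^2=2r+Cr^2$. For $t=1+Cr$ we then have $S=t^2-1$, and all $\delta_j$ vanish.
\end{proof}

\subsection{Undecidability for three equations}

We introduce variables $x_{k,j}$, $y_{k,j}$, $y'_{k,j}$, and $x_{k,N+1}$ for $0\leq k\leq n$ and $0\leq j\leq N$, and one more variable $v$. We abbreviate $u=x_{0,N+1}$. For $\lambda\in\{0,1,-1\}$ let
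\begin{align*}
R_\lambda&=\sum_{k,j}\Big(w_{k,j}(y_{k,j}+\lambda x_{k,j})^2+(y'_{k,j}+\lambda x_{k,j}+\lambda s_{k,j})^2\Big)-(v+\lambda u)^2,\\
L&=\sum_{k,j}(y_{k,j}-x_{k,j+1})^2.
\end{align*}
Our three quadratic polynomials are
$$Q_1=R_0,\qquad Q_2=R_1,\qquad Q_3=R_{-1}+16L.$$

\begin{theorem}\label{thm-three}
An integer $\xi$ belongs to $\U$ if and only if $Q_1=Q_2=Q_3=0$ has an integer solution with $x_{0,0}=1$ and $x_{1,0}=\xi$. In particular, solvability of three quadratic equations in integers is undecidable, even for a fixed number of unknowns.
\end{theorem}

\begin{proof}
For given values of the variables, let $X$ be the real vector with the entries $\sqrt{w_{k,j}}\,x_{k,j}$ and $x_{k,j}+s_{k,j}$ ($0\leq k\leq n$, $0\leq j\leq N$). Let $Y$ be the vector with the corresponding entries $\sqrt{w_{k,j}}\,y_{k,j}$ and $y'_{k,j}$. In terms of the Euclidean norm, the three equations read
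\begin{align}
\|Y\|^2&=v^2,\label{eq-1}\\
\|Y+X\|^2&=(v+u)^2,\label{eq-2}\\
\|Y-X\|^2+16L&=(v-u)^2.\label{eq-3}
\end{align}

Let $\xi\in\U$ and take $t,z$ from Lemma~\ref{lem-digits}. Put $x_{k,j}=t^jz_k$ for $j\leq N+1$, and put $y_{k,j}=tx_{k,j}$, $y'_{k,j}=t(x_{k,j}+s_{k,j})$, and $v=tu$. Then $L=0$ and $Y=tX$. Moreover $u=t^{N+1}$, so \eqref{eq-digits} says that $\|X\|^2=u^2$. This gives \eqref{eq-1}--\eqref{eq-3}.

For the other direction, consider an integer solution of \eqref{eq-1}--\eqref{eq-3} with $x_{0,0}=1$ and $x_{1,0}=\xi$.

\medskip
\noindent
{\em Claim 1:} $|u|\leq|v|$.

\medskip
\noindent
{\em Proof of Claim 1.} Equation \eqref{eq-1} and $w_{0,N}\geq4$ give $|y_{0,N}|\leq|v|/2$. Since $(y_{0,N}-u)^2$ is a summand of $L$, equation \eqref{eq-3} gives $|y_{0,N}-u|\leq(|u|+|v|)/4$. Adding these bounds, we obtain $|u|\leq|u|/4+3|v|/4$.

\medskip
\noindent
{\em Claim 2:} $L=0$, $\|X\|^2=u^2$, and $uY=vX$.

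\medskip
\noindent
{\em Proof of Claim 2.} By Claim~1 we have $v(v+u)\geq0$. The Cauchy--Schwarz inequality, together with \eqref{eq-1} and \eqref{eq-2}, yields
$$v^2+\langle X,Y\rangle=\langle Y+X,Y\rangle\leq|v+u|\,|v|=v^2+uv.$$
On the other hand, subtracting \eqref{eq-3} from \eqref{eq-2} gives $\langle X,Y\rangle=uv+4L$. As $L\geq0$, it follows that $L=0$ and $\langle X,Y\rangle=uv$. Now \eqref{eq-1} and \eqref{eq-2} imply $\|X\|^2=u^2$. Finally, $\|uY-vX\|^2=u^2v^2-2u^2v^2+u^2v^2=0$.

\medskip
Since $x_{0,0}=1$, we have $X\neq0$ and hence $u\neq0$. Thus $Y=tX$ for $t=v/u$, and $t=y_{0,0}$ is an integer. From $L=0$ we get $x_{k,j+1}=y_{k,j}=tx_{k,j}$. With $z_k=x_{k,0}$, this means $x_{k,j}=t^jz_k$ and in particular $u=t^{N+1}$. The equality $\|X\|^2=u^2$ is now precisely \eqref{eq-digits}. By Lemma~\ref{lem-digits}, $\xi\in\U$.
\end{proof}

Two equations suffice if one of them is allowed to be cubic. Take new variables $r$ and $y_{k,l}$ for $0\leq k,l\leq n$, and let
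\begin{align*}
Q_0&=\sum_{k}z_k^2-r,\\
\Gamma&=\sum_{k,l}\big(y_{k,l}^2-2y_{k,l}z_kz_l\big)+r^2+\sum_{j=1}^m\Big(\sum_k(\alpha_{k,j}y_{k,k}+2\beta_{k,j}z_k)\Big)^2.
\end{align*}

\begin{proposition}\label{prop-cubic}
An integer $\xi$ belongs to $\U$ if and only if $Q_0=\Gamma=0$ has an integer solution with $z_0=1$ and $z_1=\xi$.
\end{proposition}

\begin{proof}
Suppose $Q_0=0$. Then $r^2=\sum_{k,l}z_k^2z_l^2$, so the first two terms of $\Gamma$ add up to $\sum_{k,l}(y_{k,l}-z_kz_l)^2$. Hence $\Gamma=0$ holds if and only if $y_{k,l}=z_kz_l$ for all $k,l$ and $P_j(z)=0$ for all $j$.
\end{proof}

\section{Knapsack problems for three copies of the Heisenberg group}\label{sec-main}

Lemma~\ref{lem-expressions} could be used to encode $Q_1,Q_2,Q_3$ in $H_3(\Z)^3\times\Z^e$ for a large $e$. The goal of this section is to do without the factor $\Z^e$. This is possible because all summands of $Q_1,Q_2,Q_3$ can be read off along a single walk in the plane.

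\subsection{Walks}

A \emph{walk scheme} consists of the following data:
\begin{itemize}
\item an injective linear map $\ell=(\ell_1,\ldots,\ell_d)\colon\Z^r\to\Z^d$,
\item directions $\bv_1,\ldots,\bv_M\in\Z^r$ and an end point $\bq\in\Z^r$,
\item polynomials $f_{i,j}\in\Z[T]$ of degree at most two ($1\leq i\leq M$, $1\leq j\leq d$).
\end{itemize}
A start point $\bp_0\in\Z^r$ and a tuple $\nu\in\Z^M$ determine the walk $\bp_i=\bp_{i-1}+\nu_i\bv_i$ ($1\leq i\leq M$). We call this walk \emph{successful} if
$$\bp_M=\bq\qquad\text{and}\qquad\sum_{i=1}^Mf_{i,j}(\ell_j(\bp_i))=0\quad\text{for all }1\leq j\leq d.$$
Let $K_\ell\leq H_3(\Z)^d$ be the subgroup of all $((a_j,b_j,c_j))_{1\leq j\leq d}$ with $(a_1,\ldots,a_d)\in\ell(\Z^r)$.

\begin{lemma}\label{lem-walk}
From a walk scheme one can compute $g_1,\ldots,g_{M+d}\in K_\ell$, and from the scheme and a start point $\bp_0$ one can compute $g\in K_\ell$, such that for every $\nu\in\Z^M$ the walk determined by $\bp_0$ and $\nu$ is successful if and only if
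\begin{equation}\label{eq-walk}
g\in g_1^{\nu_1}\cdots g_M^{\nu_M}\,\langle g_{M+1}\rangle\cdots\langle g_{M+d}\rangle.
\end{equation}
\end{lemma}

\begin{proof}
After translating all points by $-\bq$ and replacing $f_{i,j}(T)$ by $f_{i,j}(T+\ell_j(\bq))$, we may assume $\bq=0$. For a polynomial $F=\alpha T^2+\beta T\in\Z[T]$ define
$$\varphi_F\colon\Z\to H_3(\Z),\qquad\varphi_F(a)=(a,\,2\alpha a,\,F(a)).$$
Since $F(a+a')=F(a)+F(a')+a\cdot2\alpha a'$, this map is a homomorphism. For a second polynomial $F'=\alpha'T^2+\beta'T$, the multiplication rule gives
\begin{equation}\label{eq-turn}
\varphi_F(a)\,\varphi_{F'}(a)^{-1}=\big(0,\,2(\alpha-\alpha')a,\,F(a)-F'(a)\big).
\end{equation}
Let $\kappa_j=\sum_{i=1}^Mf_{i,j}(0)$ and $F_{i,j}=\sum_{i'=i}^M(f_{i',j}-f_{i',j}(0))$, so that $F_{M+1,j}=0$. We define the group elements as follows:
\begin{itemize}
\item For $1\leq i\leq M$, the $j$-th component of $g_i$ is $\varphi_{F_{i,j}}(\ell_j(\bv_i))$.
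\item The element $g_{M+j}$ has $(0,1,0)$ in component $j$ and is trivial elsewhere.
\item The $j$-th component of $g$ is $\varphi_{F_{1,j}}(\ell_j(\bp_0))^{-1}\,(0,0,-\kappa_j)$.
\end{itemize}
All of them lie in $K_\ell$.

Fix $j$, and write $a_i=\ell_j(\bp_i)$ and $\varphi_i=\varphi_{F_{i,j}}$. The $j$-th component of $g_i^{\nu_i}$ is $\varphi_i(a_{i-1})^{-1}\varphi_i(a_i)$. Hence the $j$-th component of $g_1^{\nu_1}\cdots g_M^{\nu_M}$ is
$$\varphi_1(a_0)^{-1}\Big(\prod_{i=1}^M\varphi_i(a_i)\varphi_{i+1}(a_i)^{-1}\Big)\varphi_{M+1}(a_M).$$
By \eqref{eq-turn}, this equals $\varphi_1(a_0)^{-1}(a_M,b,c-\kappa_j)$ for some $b\in\Z$, where $c=\sum_if_{i,j}(a_i)$. So the $j$-th component of \eqref{eq-walk} asks for an integer $b'$ with
$$(a_M,b,c-\kappa_j)(0,b',0)=(0,0,-\kappa_j).$$
Such a $b'$ exists if and only if $a_M=0$ and $c=0$. The exponents $b'$ for different $j$ are independent, and $\ell$ is injective. This proves the lemma.
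\end{proof}

\subsection{Undecidability of knapsack for $H_3(\Z)^3$}

Let $K=K_\ell\leq H_3(\Z)^3$ for the map $\ell(x,y)=(y,\,y+x,\,y-x)$.

\begin{theorem}\label{thm-main}
The group $K$ has an undecidable cyclic product. In particular, so has $H_3(\Z)^3$, and $\KP(H_3(\Z)^d)$ is undecidable for every $d\geq3$.
\end{theorem}

\begin{proof}
We arrange the variables of $Q_1,Q_2,Q_3$ in a sequence of pairs. For $0\leq k\leq n$ let $\pi_k$ be the concatenation, for $j=0,\ldots,N$ in this order, of the blocks
\begin{equation}\label{eq-block}
(x_{k,j},y'_{k,j}),\quad(x_{k,j},y_{k,j}),\quad(x_{k,j+1},y_{k,j}).
\end{equation}
Let $\pi_0^{\mathrm{rev}}$ be $\pi_0$ read backwards. It starts with $(u,y_{0,N})$ and ends with $(x_{0,0},y'_{0,0})$. Let $\bp_0,\ldots,\bp_M$ be the sequence
\begin{gather*}
(x_{1,0},0),\ \pi_1,\ (x_{2,0},y_{1,N}),\ \pi_2,\ \ldots,\ (x_{n,0},y_{n-1,N}),\ \pi_n,\\
(u,y_{n,N}),\ (u,v),\ \pi_0^{\mathrm{rev}},\ (x_{0,0},0).
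\end{gather*}
Every variable occurs in it. For $1\leq i<M$, the pair $\bp_i$ arises from $\bp_{i-1}$ by replacing one coordinate with a variable that has not occurred before. The last step replaces the second coordinate with $0$. Let $\bv_i\in\{(1,0),(0,1)\}$ be the unit vector of the coordinate replaced in step $i$, and let $\bq=(1,0)$. Then the walks from $(\xi,0)$ to $\bq$ with these directions correspond bijectively to the integer assignments with $x_{1,0}=\xi$ and $x_{0,0}=1$.

To the pairs from \eqref{eq-block} and to $(u,v)$ we attach the following polynomials:
$$
\begin{array}{l|ccc}
\bp_i&f_{i,1}&f_{i,2}&f_{i,3}\\\hline
(x_{k,j},y'_{k,j})&T^2&(T+s_{k,j})^2&(T-s_{k,j})^2\\
(x_{k,j},y_{k,j})&w_{k,j}T^2&w_{k,j}T^2&w_{k,j}T^2\\
(x_{k,j+1},y_{k,j})&0&0&16T^2\\
(u,v)&-T^2&-T^2&-T^2
\end{array}
$$
All other pairs get zero polynomials. Comparison with the definition of $Q_1,Q_2,Q_3$ shows that
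$$\sum_{i=1}^Mf_{i,j}(\ell_j(\bp_i))=Q_j\qquad\text{for }j=1,2,3.$$
By Theorem~\ref{thm-three}, there is a successful walk from $(\xi,0)$ if and only if $\xi\in\U$. The walk scheme does not depend on $\xi$. So Lemma~\ref{lem-walk} reduces $\U$ to membership in the fixed product $\langle g_1\rangle\cdots\langle g_{M+3}\rangle\subseteq K$.
\end{proof}

\begin{corollary}\label{cor-families}
The groups $\UT_n(\Z)$ with $n\geq6$, and the f.g.\ free nilpotent groups of class at least two and rank at least five, have undecidable cyclic products.
\end{corollary}

\begin{proof}
We embed $K$ into $\UT_6(\Z)$ by sending $((\ell_j(x,y),b_j,c_j))_{1\leq j\leq3}$ to
$$
\begin{pmatrix}
1&x&y&c_1&c_2&c_3\\
0&1&0&0&b_2&-b_3\\
0&0&1&b_1&b_2&b_3\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
0&0&0&0&0&1
\end{pmatrix}.
$$
Moreover, $K$ is generated by five elements: the two elements $((\ell_j(\bv),0,0))_j$ with $\bv\in\{(1,0),(0,1)\}$, and the three copies of $(0,1,0)$. Indeed, $\ell(0,1)=(1,1,1)$, so the three copies of $(0,0,1)$ are commutators of these elements. Hence $K$ is a quotient of each of the free nilpotent groups in question. Now apply Lemma~\ref{lem-subquotient}.
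\end{proof}

\section{Knapsack problems for other nilpotent groups}

If we allow a free abelian direct factor, then only the lower central series of the group matters.

\begin{theorem}\label{thm-stable}
There is a constant $e$ with the following property. Let $G$ be a f.g.\ nilpotent group such that $h([G,G])\geq3$ or $\gamma_3(G)$ is infinite. Then $G\times\Z^e$ has an undecidable cyclic product.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-subquotient}, we may replace $G$ by a quotient. We construct an exponential expression $E$ whose length is bounded independently of $G$. It will have two distinguished variables, and $\xi\in\U$ will hold if and only if $E=1$ has an integer solution in which these take the values $1$ and $\xi$. The theorem then follows from Lemma~\ref{lem-expressions}, where $A$ is the projection onto the two distinguished variables and $w=(1,\xi)$.

\medskip
\noindent
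{\em Case 1.} $\gamma_3(G)$ is finite and $h([G,G])\geq3$. Passing to $G/\gamma_3(G)$, we may assume that $G$ has class two. Then $[G,G]$ is abelian of rank at least three and is generated by commutators. So there are commutators $[a_j,b_j]$, $j=1,2,3$, that generate a copy of $\Z^3$.

Make $Q_1,Q_2,Q_3$ homogeneous of degree two by means of the variable $x_{0,0}$, whose value will be $1$. For each monomial $\kappa xy$ of $Q_j$, take the exponential expression $[a_j^x,(b_j^\kappa)^y]$ of length four. Its value is $[a_j,b_j]^{\kappa xy}$. The concatenation $E$ of these expressions has the value $\prod_j[a_j,b_j]^{Q_j}$. By Theorem~\ref{thm-three}, it has the required property.

\medskip
\noindent
{\em Case 2.} $\gamma_3(G)$ is infinite. Then $\gamma_3(G)/\gamma_4(G)$ is infinite, and we may assume $\gamma_4(G)=1$. Now $\gamma_2(G)$ is abelian, $\gamma_3(G)$ is central, and triple commutators are trilinear. Since they generate $\gamma_3(G)$, some $\zeta=[a,b,c]$ has infinite order. Let
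$$\eta=[a,b]^2\,\big([a,b,a][a,b,b]\big)^{-1}.$$
If $\eta^p\zeta^q=1$, then $1=[\eta^p\zeta^q,c]=\zeta^{2p}$. Hence $p=0$, and then $q=0$. So $\eta$ and $\zeta$ generate a copy of $\Z^2$.

The identities $[gh,k]=[g,k][g,k,h][h,k]$ and $[g,hk]=[g,k][g,h][g,h,k]$ give, by induction, the standard formula
$$[a^x,b^y]=[a,b]^{xy}\,[a,b,a]^{y\binom x2}\,[a,b,b]^{x\binom y2}\qquad(x,y\in\Z).$$
Since $x\binom x2-x\binom{-x}2=-x^2$, we obtain
$$[a^x,b^x]\,[a^{-x},b^{-x}]=\eta^{x^2}.$$
By trilinearity we also have $[a^x,b^y,(c^\kappa)^z]=\zeta^{\kappa xyz}$. The left-hand sides of these two identities are exponential expressions of length $8$ and $10$.

Make $\Gamma$ homogeneous of degree three by means of $z_0$. Concatenate one expression of the first kind for each $z_k$, the factor $(\eta^{-1})^r$, and one expression of the second kind for each monomial of $\Gamma$. The resulting expression $E$ has the value $\eta^{Q_0}\zeta^{\Gamma}$. By Proposition~\ref{prop-cubic}, it has the required property.
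\end{proof}

\begin{corollary}\label{cor-thresholds}
Let $e$ be as in Theorem~\ref{thm-stable}.
\begin{itemize}
\item The group $\En\times\Z^e$ has an undecidable knapsack problem and a decidable submonoid membership problem.
\item The least value of $h([G,G])$ for a f.g.\ nilpotent group $G$ with an undecidable knapsack problem is two.
\item The least value of $h([G,G])$ for a f.g.\ nilpotent group $G$ with an undecidable submonoid membership problem is three.
\end{itemize}
\end{corollary}

\begin{proof}
The group $G=\En\times\Z^e$ has an undecidable cyclic product by Theorem~\ref{thm-stable}, and $h([G,G])=2$. By Theorem~\ref{thm-shafrir-sec}, submonoid membership is undecidable for $G\times H_5(\Z)$, whose commutator subgroup has Hirsch length three. The remaining assertions follow from Theorem~\ref{thm-shafrir-dec}.
\end{proof}

\section{Products of three subgroups}

A product of two subgroups of a polycyclic group is profinitely closed \cite{LW79}, and therefore has a decidable membership problem, see \cite[Remark~6.7]{KLZ16}. The homomorphism $\varphi_{T^2}$ from the proof of Lemma~\ref{lem-walk} produces squares inside a single cyclic subgroup. This is enough to get undecidability with just one more subgroup.

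\begin{theorem}\label{thm-subgroups}
There are $d\geq1$ and abelian subgroups $G_1,G_2,G_3\leq H_3(\Z)^d$ such that membership in $G_1G_2G_3$ is undecidable.
\end{theorem}

\begin{proof}
For $z\in\Z^{n+1}$ let $z^{(2)}=(z_0^2,\ldots,z_n^2)$. By Proposition~\ref{prop-normal}, there are integer matrices $A,B$ with
$$Az^{(2)}+Bz=(z_0,z_1,P_1(z),\ldots,P_m(z))\qquad\text{for all }z\in\Z^{n+1}.$$
We work in $H_3(\Z)^{n+1}\times\Z^{m+2}\leq H_3(\Z)^{n+m+3}$. We write its elements as $(a,b,c;w)$ with $a,b,c\in\Z^{n+1}$ and $w\in\Z^{m+2}$. The sets
\begin{align*}
G_1&=\{(0,b,c;-Ac)\mid b,c\in\Z^{n+1}\},\\
G_2&=\{(z,2z,z^{(2)};Bz)\mid z\in\Z^{n+1}\},\\
G_3&=\{(a,0,0;0)\mid a\in\Z^{n+1}\}
\end{align*}
are abelian subgroups, since each parametrization is a homomorphism. The elements of $G_1G_2G_3$ are the tuples
$$(z+a,\ b+2z,\ c+z^{(2)};\ Bz-Ac).$$
Hence $(0,0,0;w)\in G_1G_2G_3$ if and only if $w=Az^{(2)}+Bz$ for some $z$. For $w=(1,\xi,0,\ldots,0)$, this is equivalent to $\xi\in\U$.
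\end{proof}

\section{Knapsack problems for two copies of the Heisenberg group}\label{sec-two}

Theorems~\ref{thm-shafrir-dec} and~\ref{thm-stable} together cover all f.g.\ nilpotent groups except those in which $\gamma_3(G)$ is finite and $h([G,G])=2$. Such a group has a finite index subgroup that is torsion-free of class two with commutator subgroup $\Z^2$. By Theorem~\ref{thm-finite-index}, it suffices to study this subgroup. The basic example is $H_3(\Z)^2$. We cannot decide the status of these groups, but we can show that they all lead to the same arithmetic problem, which we call $\TQ$:

\medskip
\noindent
Input: Two quadratic and finitely many linear equations with integer coefficients.\\
Question: Do they have a common solution in natural numbers?

\begin{proposition}\label{prop-two}
Let $G$ be a torsion-free f.g.\ nilpotent group of class two with $[G,G]\cong\Z^2$. Then $\KP(G\times\Z^e)$, with $e$ as part of the input, is decidable if and only if $\TQ$ is decidable.
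\end{proposition}

\begin{proof}
Take an instance of $\TQ$. Add a variable that is forced to be $1$ by a linear equation, and use it to make the two quadratic equations homogeneous. As in Case~1 of the proof of Theorem~\ref{thm-stable}, two independent commutators turn these into one equation $E=1$. Lemma~\ref{lem-expressions}, with $\nu$ ranging over $\N^n$, then gives an equivalent knapsack instance in some $G\times\Z^e$.

For the converse, let $Z$ be the center of $G$. The identity $[g^i,h]=[g,h]^i$ shows that $G/Z$ is free abelian. Choose $a_1,\ldots,a_r\in G$ representing a basis of $G/Z$, and a basis $c_1,\ldots,c_s$ of $Z$ with $[G,G]\leq\langle c_1,c_2\rangle$. Each element of $G$ has a unique form $a_1^{p_1}\cdots a_r^{p_r}c_1^{q_1}\cdots c_s^{q_s}$. Multiplication adds these coordinates, apart from bilinear terms in the $p_i$ that are added to $q_1$ and $q_2$. So the coordinates of a product $g_1^{x_1}\cdots g_k^{x_k}$ in $G\times\Z^e$ are linear in $x_1,\ldots,x_k$, except for two that are quadratic polynomials with coefficients in $\frac12\Z$. Equating them with the coordinates of the target gives an instance of $\TQ$.
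\end{proof}

The analogous problem with one quadratic equation is decidable by a theorem of Grunewald and Segal \cite{GS04}. With three it is undecidable by Theorem~\ref{thm-three}, since every integer is a difference of natural numbers.

Finally, we show that a decidability proof for $H_3(\Z)^2$ would have to solve an old problem in number theory. An integer $D\geq1$ is a \emph{congruent number} if it is the area of a right triangle with rational sides. Tunnell's criterion \cite{Tun83} recognizes these numbers if the Birch and Swinnerton-Dyer conjecture holds. To our knowledge, no unconditional algorithm has been found.

\begin{proposition}
The set of congruent numbers is many-one reducible to $\KP(H_3(\Z)^2)$.
\end{proposition}

\begin{proof}
It is classical that $D$ is congruent if and only if there is a rational square $x$ such that $x+D$ and $x-D$ are rational squares too \cite[Chapter~I]{Kob93}. Equivalently, the equations
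$$Dx_1^2+x_2^2-x_3^2=0,\qquad-Dx_1^2+x_2^2-x_4^2=0$$
have an integer solution with $x_1\geq1$. Apply Lemma~\ref{lem-walk} with $r=1$, $\ell(x)=(x,x)$, $M=5$, all $\bv_i=1$, $\bp_0=1$, $\bq=0$, and
$$(f_{i,1})_i=(DT^2,T^2,-T^2,0,0),\qquad(f_{i,2})_i=(-DT^2,T^2,0,-T^2,0).$$
The successful walks are the sequences $1,x_1,x_2,x_3,x_4,0$ that solve the two equations, and $x_1=1+\nu_1$. Hence $D$ is congruent if and only if $g\in g_1^*\langle g_2\rangle\cdots\langle g_7\rangle$. This is a knapsack instance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bod25} C.~Bodart. Membership problems in nilpotent groups. \emph{J. Groups Complex. Cryptol.} 17(1), 2025. arXiv:2401.15504.

\bibitem{GS04} F.~Grunewald and D.~Segal. On the integer solutions of quadratic equations. \emph{J. Reine Angew. Math.} 569:13--45, 2004.

\bibitem{Jon82} J.~P. Jones. Universal Diophantine equation. \emph{J. Symbolic Logic} 47:549--571, 1982.

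\bibitem{KM79} M.~I. Kargapolov and Ju.~I. Merzljakov. \emph{Fundamentals of the Theory of Groups}. Springer, 1979.

\bibitem{Kob93} N.~Koblitz. \emph{Introduction to Elliptic Curves and Modular Forms}. Second edition, Springer, 1993.

\bibitem{KLZ16} D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. In \emph{Algebra and Computer Science}, Contemp. Math. 677, AMS, 2016. arXiv:1507.05145.

\bibitem{LW79} J.~C. Lennox and J.~S. Wilson. On products of subgroups in polycyclic groups. \emph{Arch. Math.} 33:305--309, 1979.

\bibitem{Loh15} M.~Lohrey. Rational subsets of unitriangular groups. \emph{Internat. J. Algebra Comput.} 25:113--121, 2015.

\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{MT17} A.~Mishchenko and A.~Treier. Knapsack problem for nilpotent groups. \emph{Groups Complex. Cryptol.} 9:87--98, 2017. arXiv:1606.08584.

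\bibitem{MNU15} A.~Myasnikov, A.~Nikolaev, and A.~Ushakov. Knapsack problems in groups. \emph{Math. Comp.} 84:987--1016, 2015.

\bibitem{Rom23} V.~A. Roman'kov. Undecidability of the submonoid membership problem for a sufficiently large finite direct power of the Heisenberg group. \emph{Sib. \`Elektron. Mat. Izv.} 20:293--305, 2023.

\bibitem{Rom25} V.~A. Roman'kov. On decidability of the product of subgroups membership problem for nilpotent groups. \emph{J. Group Theory} 28(2):463--473. doi:10.1515/jgth-2023-0119.

\bibitem{Seg83} D.~Segal. \emph{Polycyclic Groups}. Cambridge University Press, 1983.

\bibitem{Sha24a} D.~Shafrir. Bounded generation of submonoids of Heisenberg groups. arXiv:2405.05939, 2024.

\bibitem{Sha24b} D.~Shafrir. Sections of submonoids of nilpotent groups. arXiv:2405.18409, 2024.

\bibitem{Tun83} J.~B. Tunnell. A classical Diophantine problem and modular forms of weight $3/2$. \emph{Invent. Math.} 72:323--334, 1983.

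\end{thebibliography}

\end{document}
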